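\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\q}{\mathfrak q}
\newcommand{\Q}{\mathfrak Q}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[A five-diagonal operator and internal modes]{A five-diagonal operator and the internal modes of nonlinear Schr\"odinger solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the linearized nonlinear Schr\"odinger operator at the ground state on the line are studied for all powers $1<p<5$. For $p<3$ the eigenvalue equation is realized as a five-term recurrence relation, using Jacobi polynomials whose parameters depend on the eigenvalue. This gives a proof of the lower bound for the eigenvalues conjectured by Chang, Gustafson, Nakanishi and Tsai in 2007, and a uniform asymptotic formula for the remainder. Threshold resonances are shown to occur exactly at a sequence of powers $3=q_1>q_2>\cdots$, which also determines the number of internal modes for every $p$.
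\end{abstract}

\maketitle

\section{Introduction}
The P\"oschl--Teller equation
\[
-f''(y)+\ka^2 f(y)=\La \sech^2(y) f(y),\qquad \ka\geq 0,
\]
has a bounded solution when $\La=(k+\ka)(k+\ka+1)$, $k=0,1,2,\ldots$, and this solution is given by a Jacobi polynomial in $t=\tanh y$. Groenevelt and Koelink \cite{GK}, building on \cite{IK,GIK}, study a differential operator of this type by writing it as $1-t^2$ times a shifted Jacobi operator. Since multiplication by $1-t^2$ is five-diagonal on Jacobi polynomials, so is the product. They solve the differential equation with hypergeometric functions and draw conclusions about the five-term recurrence relation.

In this paper we use the same realization in the opposite direction, for a system of two coupled P\"oschl--Teller equations for which no solution in closed form is known. The equation $i\partial_t\Psi+\partial_x^2\Psi+|\Psi|^{p-1}\Psi=0$ on the line has the soliton solution $e^{it}Q(x)$, and linearizing at the soliton gives the operator
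\begin{equation}\label{eq:L}
\mathcal L=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
L_-=-\frac{d^2}{dx^2}+1-Q^{p-1},\quad L_+=-\frac{d^2}{dx^2}+1-pQ^{p-1}.
\end{equation}
For $1<p<5$ its spectrum lies on the imaginary axis, and the essential spectrum is $\{i\om \mid \om\in\R,\ |\om|\geq1\}$. There are no eigenvalues with $|\om|>1$, see \cite{P,KS,CGP,Kim}. The eigenvalues $i\om$ with $0<\om<1$ are called internal modes. Together with the resonances at the thresholds $\pm i$ they govern the long-time behavior of solutions near the soliton.

The basic reference for the internal modes is the paper \cite{CGNT} by Chang, Gustafson, Nakanishi and Tsai. They prove that the frequencies $\om$ interlace with the explicit eigenvalues of $L_\pm$, which determines the number of internal modes up to an ambiguity of one. They also conjecture \cite[Remark 3.9]{CGNT} that each frequency is at least the geometric mean of the two neighboring eigenvalues of $L_\pm$. They prove this for the first two frequencies and check it numerically for the next three. At $p=3$ there is a threshold resonance, and Coles and Gustafson \cite{CG} show that it turns into an internal mode for $p$ close to $3$. Cuccagna and Maeda \cite{CM2} prove that the powers with a resonance form a discrete set. In their work on asymptotic stability \cite{CM2,CM3} further numerical observations from \cite{CGNT} are taken as hypotheses, such as the monotonicity of the frequency for $3<p<5$. To our knowledge the conjecture has remained open, and the resonant powers have not been determined.

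We prove the conjecture for all frequencies, with strict inequality. For the square of the $j$th frequency the remainder turns out to be $\frac1{32}(p-1)^4(j^2+\mathcal O(j))$, uniformly in $p$. We also characterize and locate the resonant powers, count the internal modes for every $p$, and prove that the frequencies are monotone in $p$.

The first step of the proof is the mirror identity from \cite{CGNT}, used as in Martel \cite{M}. It leads to two P\"oschl--Teller equations with different values of $\ka$. Gegenbauer expansions of such systems have been used for numerical computations by Dolbeault, Frank and Weixler \cite{DFW}. The new point here is to let the parameter of the polynomials depend on the eigenvalue, in such a way that all terms but one become diagonal. What remains is a scalar five-diagonal operator, which is negative definite below one particular index and positive definite above it. A single row of this operator then gives the eigenvalue with enough precision.

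The paper is organized in the following way. Section \ref{sec:results} contains the results on the spectrum of $\mathcal L$. In Section \ref{sec:five} we derive the five-term recurrence relation and the estimates that follow from it, and we work out the special case of the threshold. Section \ref{sec:proofs} contains the proofs of the theorems from Section \ref{sec:results}.\\

\textbf{Notations.} Throughout, $\N=\{0,1,2,\ldots\}$, and $P_k^{(\alpha,\be)}$ is the Jacobi polynomial as in \cite{AAR}. Quadratic forms are considered on real-valued functions. All constants implied by the symbol $\mathcal O$ in estimates involving the index $j$ are absolute.

\section{Internal modes and threshold resonances}\label{sec:results}
Here we state the results. Their proofs use the five-diagonal operator from Section \ref{sec:five}, and they are completed in Section \ref{sec:proofs}.\\

Let $1<p<5$ and put
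\[
s=\frac{2}{p-1}>\frac12,\qquad Q(x)=\Big(\frac{p+1}{2}\Big)^{\frac1{p-1}}\sech^s(x/s).
\]
We consider $\mathcal L$ on $L^2(\R;\C^2)$ with domain $H^2(\R;\C^2)$. Let $\om_1\leq\om_2\leq\cdots$ be the numbers $\om\in(0,1)$ for which $i\om$ is an eigenvalue, each repeated according to the dimension of the eigenspace.

\begin{thm}\label{thm:count}
There is a sequence $3=q_1>q_2>\cdots$ with limit $1$ such that the following holds for $1<p<5$.
\begin{enumerate}[(i)]
\item The equation $\mathcal L\psi=i\psi$ has a nonzero bounded solution if and only if $p=q_j$ for some $j$. This solution is unique up to a factor, and it is not square integrable.
\item There are exactly $j$ internal modes if $q_{j+1}\leq p<q_j$, none if $p=3$, and exactly one if $3<p<5$. The frequencies are distinct, and the eigenfunction for $\om_j$ has parity $(-1)^{j-1}$.
\item The frequency $\om_j$ is real-analytic in $p$, with $\om_j'(p)>0$ for $1<p<q_j$, and $\om_1'(p)<0$ for $3<p<5$.
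\end{enumerate}
\end{thm}

The resonant powers can be located quite precisely.

\begin{thm}\label{thm:location}
Let $s_j=2/(q_j-1)$. For $j\geq2$ we have $j(j-1)-\frac12<(s_j-1)^2\leq j(j-1)$ and
\[
s_j=j+\frac12-\frac1{4j}+\mathcal O(j^{-2}).
\]
Furthermore, $1.835<q_2<1.837$.
\end{thm}

\begin{cor}
For $1.837\leq p<5$, $p\neq3$, there is exactly one internal mode and no threshold resonance.
\end{cor}

In particular, the monotonicity assumption and the nonresonance condition in the main theorem of \cite{CM2} always hold. We do not address the Fermi golden rule, which is the other condition in that theorem.\\

Next we come to the conjecture. As in \cite{CGNT} we define, for $m\geq2$,
\[
p_m=\frac{m+1}{m-1},\qquad \la_m=1-\Big(1-\frac{m-1}{s}\Big)^2.
\]
For $p<p_m$, i.e., for $s>m-1$, the number $\la_m$ is an eigenvalue of both $L_+$ and $L_-$. The min-max value $\mu_{j+1}$ of \cite{CGNT} equals $\om_j^2$ if the $j$th internal mode exists, and it equals $1$ otherwise. The conjecture \cite[Remark 3.9]{CGNT} states that for all $j\geq1$
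\begin{equation}\label{eq:conj}
\mu_{j+1}\geq\la_{j+1}\la_{j+2}\quad(1<p<p_{j+2}),\qquad\quad
\mu_{j+1}\geq\la_{j+1}\quad(p_{j+2}\leq p<p_{j+1}).
\end{equation}
Both inequalities are trivial if $\mu_{j+1}=1$, so the following result settles the conjecture.

\begin{thm}\label{thm:conj}
Let $j\geq1$ and $1<p<q_j$. Then $\om_j^2>\la_{j+1}\la_{j+2}$. If $p\geq p_{j+2}$, then also $\om_j^2>\la_{j+1}$.
\end{thm}

The lower bound is in fact an approximation of $\om_j^2$, valid on the whole interval where the mode exists.

\begin{thm}\label{thm:sharp}
There is an absolute constant $C$ such that for all $j\geq1$ and $1<p<q_j$
\[
\Big|\om_j^2-\la_{j+1}\la_{j+2}-\frac{j^2}{32}(p-1)^4\Big|\leq Cj(p-1)^4.
\]
\end{thm}

\section{The five-diagonal operator}\label{sec:five}
We first transform the eigenvalue equation into a more convenient system, and then expand its solutions in Jacobi polynomials. For $0<\om\leq1$ we write
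\[
y=x/s,\qquad r=\sech^2y,\qquad a=|s-1|,\qquad z=s^2\om,\qquad \ka=\sqrt{s^2-z}.
\]

\subsection{A coupled system}
Let $H_\tau=-\partial_y^2+s^2-\tau(\tau+1)r$, so that $s^2L_-=H_s$ and $s^2L_+=H_{s+1}$. With $S=\partial_y+s\tanh y$ and $S^*=-\partial_y+s\tanh y$ we have
\begin{equation}\label{eq:mirror}
S^*S=H_s,\qquad SS^*=H_{s-1},\qquad SH_{s+1}S^*=S^*H_{s-2}S.
\end{equation}
The last formula is the mirror identity from \cite[Section 3]{CGNT}. It says that $H_{s-1}^2-H_s^2=2(s+1)SrS^*+2(s-1)S^*rS$, and a calculation shows that both sides of this equation are equal to $-4s\,\partial_yr\partial_y+4s(s^2-2)r-4s(s^2-3)r^2$.

\begin{lem}\label{lem:system}
There is a linear bijection between the solutions of the differential equation $\mathcal L\psi=i\om\psi$ and the solutions of
\begin{equation}\label{eq:fh}
H_af=zh,\qquad H_{a-1}h=zf.
\end{equation}
The bijection and its inverse preserve parity, boundedness and square integrability.
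\end{lem}
\begin{proof}
The equation $\mathcal L\psi=i\om\psi$ is equivalent to $H_{s+1}H_sg=z^2g$ for the second component $g$ of $\psi$. By \eqref{eq:mirror} the function $\tilde g=S^2g$ satisfies $S^*H_{s-2}\tilde g=z^2Sg$. Therefore
\[
H_{s-1}H_{s-2}\tilde g=z^2\tilde g,\qquad g=z^{-4}H_{s+1}(S^*)^2H_{s-2}\tilde g.
\]
So $g\mapsto\tilde g$ is an injective map between two solution spaces of dimension four, hence a bijection. Since $H_\tau=H_{-\tau-1}$, the operators $H_{s-1},H_{s-2}$ are $H_a,H_{a-1}$ in some order, and the equation for $\tilde g$ is equivalent to \eqref{eq:fh}. All maps are given by differential operators that commute with $y\mapsto-y$. All coefficients are bounded together with their derivatives, so the derivatives of a bounded (square integrable) solution are bounded (square integrable).
\end{proof}

In terms of $u=(f+h)/\sqrt2$ and $v=(f-h)/\sqrt2$ the system \eqref{eq:fh} reads
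\begin{equation}\label{eq:uv}
-u''+\ka^2u=r(a^2u+av),\qquad -v''+(\ka^2+2z)v=r(au+a^2v).
\end{equation}
The corresponding quadratic form is
\[
\q_z[u,v]=\int_\R\Big(u'^2+v'^2+\ka^2u^2+(\ka^2+2z)v^2-a^2r(u^2+v^2)-2a\,ruv\Big)dy.
\]
Let $\mathcal H=L^2(\R,r\,dy)$, and let $\mathcal E_\ka$ be the Hilbert space of functions $u\in H^1_{\mathrm{loc}}(\R)$ for which the norm $\big(\int u'^2+(\ka^2+r)u^2\,dy\big)^{1/2}$ is finite. For $\ka>0$ this is $H^1(\R)$. The space $\mathcal E_0$ consists of all functions with $u'\in L^2(\R)$. These are $o(|y|^{1/2})$ at infinity, so that multiplication by cut-off functions shows that $H^1(\R)$ is dense in $\mathcal E_0$. We consider $\q_z$ as a closed semibounded form in $\mathcal H^2$ with domain $\mathcal E_\ka\times H^1(\R)$.

\subsection{Expansion in Jacobi polynomials}
For $k\in\N$ let $\phi_k$ be the positive multiple of $\sech^\ka(y)P_k^{(\ka,\ka)}(\tanh y)$ with norm one in $\mathcal H$. By the substitution $t=\tanh y$ we see that $\{\phi_k\}_{k\in\N}$ is an orthonormal basis for $\mathcal H$. We denote the coefficients of $u\in\mathcal H$ by $u_k$. The differential equation for the Jacobi polynomials gives
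\[
-\phi_k''+\ka^2\phi_k=\La_kr\phi_k,\qquad \La_k=(k+\ka)(k+\ka+1).
\]
Integrating by parts, the inner product of $u$ and $\phi_k$ in $\mathcal E_\ka$ equals $(\La_k+1)u_k$. So the $\phi_k$ also form an orthogonal basis for $\mathcal E_\ka$, and $\int(u'^2+\ka^2u^2)\,dy=\sum_k\La_ku_k^2$. It follows that
\begin{equation}\label{eq:form}
\q_z[u,v]=\sum_{k\in\N}\Big(\xi_k(u_k^2+v_k^2)-2au_kv_k\Big)+2z\int_\R v^2\,dy,\qquad \xi_k=\La_k-a^2,
\end{equation}
and that $\q_z$ has discrete spectrum in $\mathcal H^2$. We will use the relations
\begin{gather}
\xi_k-a=(k+\ka-a)(k+\ka+a+1),\qquad \xi_k+a=(k+\ka+1-a)(k+\ka+a),\label{eq:factor}\\
\xi_k+z\geq s^2-a^2=2s-1>0.\label{eq:xi+z}
\end{gather}

Let $N_-(z)$ be the number of negative eigenvalues of $\q_z$, and $N_0(z)$ the dimension of its kernel.

\begin{lem}\label{lem:index}
For $z<s^2$ the kernel of $\q_z$ consists of the square integrable solutions of \eqref{eq:uv}, and for $z=s^2$ it consists of the bounded solutions. In both cases $N_-(z)=\#\{j\mid s^2\om_j<z\}$.
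\end{lem}
\begin{proof}
The first statement is clear. Let $z=s^2$. If $(u,v)$ is in the kernel, then it solves \eqref{eq:uv}, and $u''$ decays exponentially. Since $u'\in L^2(\R)$, also $u'$ decays exponentially, so $u$ is bounded. Conversely, for a bounded solution \eqref{eq:uv} shows that $u'$, $v$ and $v'$ decay exponentially, so the solution is in the kernel.

Next we use
\begin{equation}\label{eq:positive}
H_{a-1}\geq H_a=(-\partial_y+a\tanh y)(\partial_y+a\tanh y)+s^2-a^2\geq2s-1>0.
\end{equation}
For $f,h\in H^1(\R)$ put $F_1=H_a^{1/2}f$, $F_2=H_{a-1}^{1/2}h$ and $T=H_a^{-1/2}H_{a-1}^{-1/2}$. With the inner product of $L^2(\R)$,
\[
\q_z[u,v]=\|F_1\|^2+\|F_2\|^2-2z\langle f,h\rangle=\|F_1-zTF_2\|^2+\langle(1-z^2T^*T)F_2,F_2\rangle.
\]
As $H^1(\R)^2$ is dense in the form domain, $N_-(z)$ is the rank of the spectral projection of $T^*T$ for $(z^{-2},\infty)$. This rank is finite, so it counts eigenvalues. By the same formula, for $0<\zeta<s^2$ the multiplicity of $\zeta^{-2}$ as an eigenvalue of $T^*T$ is $N_0(\zeta)$. Now apply Lemma \ref{lem:system}.
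\end{proof}

\begin{lem}\label{lem:count}
Let $s\neq1$. Then
\begin{equation}\label{eq:count}
\#\{k\mid\xi_k<0\}\leq N_-(z)\leq N_-(z)+N_0(z)\leq\#\{k\mid\xi_k<a\}.
\end{equation}
If $N_0(z)>0$, then $N_0(z)=1$, and for $n=N_-(z)$ we have
\begin{equation}\label{eq:signs}
\xi_k<-a\quad(k<n),\qquad 0\leq\xi_n<a,\qquad \xi_k>a\quad(k>n).
\end{equation}
\end{lem}
\begin{proof}
The first inequality follows from \eqref{eq:form} with $v=0$. Suppose that $u_k=0$ whenever $\xi_k<a$. Since $\int v^2dy\geq\sum_kv_k^2$, we obtain from \eqref{eq:form} and \eqref{eq:xi+z}
\[
\q_z[u,v]\geq z\sum_{k\in\N}v_k^2+a\sum_{\xi_k\geq a}(u_k-v_k)^2.
\]
This is positive unless $u=v=0$, which proves the last inequality in \eqref{eq:count}.

If $N_0(z)>0$, then by \eqref{eq:count} there is an $n$ with $0\leq\xi_n<a$. From $\xi_n\geq0$ we get $n+\ka+1>a$, so $\xi_k>a$ for $k>n$ by \eqref{eq:factor}. From $\xi_n<a$ we get $n+\ka<a$, so $\xi_k<-a$ for $k<n$. Now \eqref{eq:count} gives $N_-(z)=n$ and $N_0(z)=1$.
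\end{proof}

So the frequencies are distinct, and for $z=s^2\om_j$ the index in \eqref{eq:signs} is $n=j-1$.

\subsection{The five-term recurrence relation}
The three-term recurrence relation for the Jacobi polynomials is $\tanh(y)\phi_k=b_k\phi_{k+1}+b_{k-1}\phi_{k-1}$, where $b_{-1}=b_{-2}=0$ and, for $k\in\N$,
\begin{equation}\label{eq:b}
b_k^2=\frac{(k+1)(k+2\ka+1)}{(2k+2\ka+1)(2k+2\ka+3)}\leq\frac{k+1}{2k+2\ka+3}.
\end{equation}
Multiplication by $r=1-\tanh^2y$ is therefore given by the five-diagonal matrix $J$ defined by
\[
r\phi_k=-\be_k\phi_{k+2}+c_k\phi_k-\be_{k-2}\phi_{k-2},\qquad \be_k=b_kb_{k+1},\quad c_k=1-b_k^2-b_{k-1}^2.
\]
Note that $0\leq J\leq1$, and that $J$ does not mix even and odd indices. If $\xi_k\neq\pm a$ for all $k$, we define a bounded operator on $\ell^2(\N)$ by
\[
\mathcal J=J+\operatorname{diag}\Big(\frac{2z\xi_k}{\xi_k^2-a^2}\Big).
\]
Its diagonal entries are denoted by $\ga_k$.

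\begin{prop}\label{prop:five}
Let $s>1$ and $\xi_k\neq\pm a$ for all $k$. The map that sends $(u,v)$ to the sequence of coefficients of $w=v/r$ is a bijection from the kernel of $\q_z$ onto the kernel of $\mathcal J$, i.e., onto the $\ell^2$-solutions of
\[
-\be_kw_{k+2}+\ga_kw_k-\be_{k-2}w_{k-2}=0,\qquad k\in\N.
\]
\end{prop}
\begin{proof}
Let $(u,v)$ be in the kernel. Then $u$ and $v$ are bounded, and $\ka^2+2z>1$. So the second equation in \eqref{eq:uv} gives $|v(y)|\leq Ce^{-\delta|y|}$ for some $C>0$ and $\delta>1$, and hence $w\in\mathcal H$. We have $v_k=(Jw)_k$, and $\int v\tilde v\,dy=\sum_kw_k\tilde v_k$ for $\tilde v\in H^1(\R)$. Since $H^1(\R)$ is dense in $\mathcal E_\ka$, it follows from \eqref{eq:form} that
\begin{equation}\label{eq:coeff}
\xi_ku_k=av_k,\qquad \xi_kv_k-au_k+2zw_k=0,\qquad k\in\N.
\end{equation}
Eliminating $u_k$ gives $(\xi_k^2-a^2)(Jw)_k+2z\xi_kw_k=0$, so $\mathcal Jw=0$. If $w=0$, then $v=0$, and $u=0$ by \eqref{eq:coeff}.

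Conversely, if $\mathcal Jw=0$, put $v=rw$ and $u_k=-2zaw_k/(\xi_k^2-a^2)$. Then \eqref{eq:coeff} holds, $u,v\in\mathcal E_\ka$ and $v\in L^2(\R)$. So $(u,v)$ is in the kernel of $\q_z$.
\end{proof}

In the rest of this section we assume that $s>1$ and $N_0(z)=1$. We put $n=N_-(z)$, $j=n+1$, and
\[
G=c_n-\ga_n=\frac{2z\xi_n}{a^2-\xi_n^2}=\frac{z}{a-\xi_n}-\frac{z}{a+\xi_n}.
\]
The next result shows that $\ga_n$ is small. All our estimates for the eigenvalues come from it.

\begin{prop}\label{prop:row}
The kernel of $\q_z$ has parity $(-1)^n$, and
\begin{equation}\label{eq:row}
-\be_n^2\,\frac{\xi_{n+2}}{2z}\leq G-c_n\leq\be_{n-2}^2\,\frac{|\xi_{n-2}|}{z}\leq\be_{n-2}^2,
\end{equation}
where the last two expressions are zero if $n\leq1$. In particular $G<1$.
\end{prop}
\begin{proof}
By \eqref{eq:signs} Proposition \ref{prop:five} applies, so there is a $w\neq0$ with $\mathcal Jw=0$, unique up to a factor. Let $w^+$ and $w^-$ be the parts of $w$ supported on $k>n$ and $k<n$, respectively. For $k<n$ we have $|\xi_k|<z$ by \eqref{eq:xi+z}, so $2z/|\xi_k|-1>z/|\xi_k|$. Using $0\leq J\leq1$ and \eqref{eq:signs} we find
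\begin{equation}\label{eq:definite}
\langle\mathcal Jw^+,w^+\rangle\geq\sum_{k>n}\frac{2z}{\xi_k}w_k^2,\qquad
-\langle\mathcal Jw^-,w^-\rangle\geq\sum_{k<n}\frac{z}{|\xi_k|}w_k^2.
\end{equation}
If $w_n=0$, then $0=\langle\mathcal Jw,w^+-w^-\rangle=\langle\mathcal Jw^+,w^+\rangle-\langle\mathcal Jw^-,w^-\rangle>0$, which is impossible. So we may take $w_n=1$. By uniqueness $w$ is supported on the indices $k\equiv n\pmod 2$, which proves the statement on the parity.

Now $\langle\mathcal Jw,w^\pm\rangle=0$ gives
\[
\langle\mathcal Jw^+,w^+\rangle=\be_nw_{n+2},\qquad \langle\mathcal Jw^-,w^-\rangle=\be_{n-2}w_{n-2}.
\]
Keeping only the terms $k=n\pm2$ in \eqref{eq:definite}, we obtain
\[
0\leq w_{n+2}\leq\be_n\frac{\xi_{n+2}}{2z},\qquad 0\leq-w_{n-2}\leq\be_{n-2}\frac{|\xi_{n-2}|}{z}.
\]
The $n$th row of $\mathcal Jw=0$ reads $G-c_n=-\be_nw_{n+2}-\be_{n-2}w_{n-2}$, and \eqref{eq:row} follows. Finally, $G\leq1-b_n^2-b_{n-1}^2(1-b_{n-2}^2)<1$.
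\end{proof}

\begin{rem}
The proof also gives an exact equation for $z$,
\[
\ga_n=\cfrac{\be_n^2}{\ga_{n+2}-\cfrac{\be_{n+2}^2}{\ga_{n+4}-\cdots}}+\cfrac{\be_{n-2}^2}{\ga_{n-2}-\cfrac{\be_{n-4}^2}{\ga_{n-4}-\cdots}},
\]
where the second continued fraction terminates. Indeed, $\be_nw_{n+2}$ is the maximum of the expression $2\be_n\tilde w_{n+2}-\langle\mathcal J\tilde w,\tilde w\rangle$ over the $\ell^2$-sequences $\tilde w$ supported on $n+2,n+4,\ldots$. Maximizing over finitely many coordinates gives the convergents of the first continued fraction.
\end{rem}

To make \eqref{eq:row} explicit we introduce
\[
\nu=2n+1,\qquad M=\nu+2\ka,\qquad \te=a-n-\ka.
\]
The inequalities $0\leq\xi_n<a$ imply $0<\te<\frac12$. From \eqref{eq:b} we compute
\begin{gather}
1-c_0=\frac1{M+2}\quad(n=0),\qquad 1-c_n=\frac{B}{M^2-4},\quad B=\nu M-\frac{\nu^2+3}{2}\quad(n\geq1),\label{eq:c}\\
\be_n^2\leq\frac{2j^2}{M^2},\qquad \be_{n-2}^2\leq\frac{5n(n-1)}{3M^2}.\label{eq:beta}
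\end{gather}
For the last inequality we used that $M\geq5$ if $n\geq2$. Since $s=j+\ka+\te$, we also have
\begin{equation}\label{eq:z}
z=(j+\te)(j+2\ka+\te)>\tfrac12jM>ja.
\end{equation}
Finally, $\xi_{n\pm2}=\xi_n\pm2M+4$ and $0\leq\xi_n<a<\frac12M$, so that $\xi_{n+2}\leq7M$ and $|\xi_{n-2}|\leq2M$. Now \eqref{eq:row}, \eqref{eq:beta} and \eqref{eq:z} give
\begin{equation}\label{eq:G}
|G-c_n|\leq\frac{14j}{M^2},\qquad 0\leq\xi_n<\frac{a^2}{2z},
\end{equation}
where the second estimate follows from $G<1$.

\subsection{The special case $\ka=0$}\label{ssec:threshold}
At the threshold $z=s^2$ the $\phi_k$ are Legendre polynomials in $\tanh y$, and $\xi_k=k(k+1)-a^2$. As $\xi_0<0$, we have $j\geq2$.

\begin{prop}\label{prop:threshold}
Let $s>1$, $N_0(s^2)=1$ and $j=N_-(s^2)+1$. Then $j(j-1)-\frac12<(s-1)^2\leq j(j-1)$ and $s=j+\frac12-\frac1{4j}+\mathcal O(j^{-2})$. If $j=2$, then $1.835<p<1.837$.
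\end{prop}
\begin{proof}
We have $a^2=j(j-1)-\xi_n$, and $0\leq\xi_n<\frac12$ by \eqref{eq:G}. This is the first statement. Since $M=\nu$, \eqref{eq:c} and \eqref{eq:G} give $G=\frac12+\mathcal O(j^{-1})$. Therefore
\begin{equation}\label{eq:xin}
\xi_n=\frac{G(a^2-\xi_n^2)}{2s^2}=\frac14+\mathcal O(j^{-1}),
\end{equation}
so $a^2=(j-\frac12)^2-\frac12+\mathcal O(j^{-1})$, which gives the expansion of $s=a+1$.

For $j=2$ we have $a^2=2-\xi_1\leq2$, $\xi_3=10+\xi_1$, $c_1=\frac25$ and $\be_1^2=\frac{12}{175}$. By \eqref{eq:row} $G\leq\frac25$, so the first equality in \eqref{eq:xin} gives $\xi_1\leq a^2/(5s^2)<0.0687$. Hence $s>2.3897$. The lower bound in \eqref{eq:row} now gives $G>0.3395$, and with $2s^2<11.657$ we find $\xi_1>0.0561$. Hence $s<2.3943$. The bounds for $p=1+2/s$ follow.
\end{proof}

It remains to exclude an eigenvalue at the threshold. We use a positivity argument of the kind introduced by Perelman \cite{P}, see also \cite{KS}, which is very short for the system \eqref{eq:fh}.

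\begin{lem}\label{lem:noeigenvalue}
For $s>1$ and $z=s^2$ the system \eqref{eq:uv} has no nonzero square integrable solution.
\end{lem}
\begin{proof}
The coefficients are power series in $e^{-2y}$ for $y>0$. By Frobenius' method there is a basis of solutions with leading terms $(1,0)$, $(y,0)$, $(0,e^{\sqrt2sy})$ and $(0,e^{-\sqrt2sy})$ as $y\to\infty$. The last one is $e^{-\sqrt2sy}$ times a convergent power series in $e^{-2y}$, and a square integrable solution must be a multiple of it. For this solution $f$ and $g=-h$ are positive and decreasing for large $y$, and
\[
f''=\big(s^2-a(a+1)r\big)f+s^2g,\qquad g''=\big(s^2-a(a-1)r\big)g+s^2f.
\]
All coefficients are positive, so $f$ and $g$ are convex as long as they are both positive. Moving to the left, we see that they are positive and decreasing on all of $\R$. So they are not square integrable.
\end{proof}

\section{Proofs for Section \ref{sec:results}}\label{sec:proofs}
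We first count the internal modes and study their dependence on $p$. After that we derive the estimates for the frequencies from Proposition \ref{prop:row}.

\subsection{The number of internal modes}
To compare different values of $s$ we return to the variable $x=sy$. Then $\q_{s^2\om}=s\,\Q_{s,\om}$, where
\[
\Q_{s,\om}=\int_\R\Big(u_x^2+v_x^2+(1-\om)u^2+(1+\om)v^2-\sech^2(x/s)\Big[\frac{a(a+1)}{s^2}f^2+\frac{a(a-1)}{s^2}h^2\Big]\Big)dx.
\]
The domain of $\Q_{s,\om}$ does not depend on $s$. For $s\geq2$ the coefficients in square brackets are $1-\frac1s$ and $(1-\frac1s)(1-\frac2s)$. They are nonnegative with positive derivatives, and $\sech^2(x/s)$ is nondecreasing in $s$. Therefore
\begin{equation}\label{eq:monotone}
\partial_s\Q_{s,\om}[u,v]<0,\qquad s\geq2,\quad (u,v)\neq(0,0).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:count}(i), (ii) and \ref{thm:location}]
By Lemmas \ref{lem:system} and \ref{lem:index} we have to determine $N_-=N_-(s^2)$ and $N_0=N_0(s^2)$.

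For $s=1$ we have $a=0$, so $N_-=0$ and the kernel is spanned by $(u,v)=(1,0)$, which is not square integrable. If $\frac12<s\leq2$ and $s\neq1$, then $0<a\leq1$, so $\xi_0<0$ and $\xi_1=2-a^2\geq a$. By \eqref{eq:count} $N_-=1$ and $N_0=0$. If $s=j\geq2$ is an integer, then $\xi_{j-2}<0$ and $\xi_{j-1}=a$, so $N_-=j-1$ and $N_0=0$.

For $s\geq2$ let $e_1(s)\leq e_2(s)\leq\cdots$ be the eigenvalues of $\q_{s^2}$ in $\mathcal H^2$. These forms have a common domain and their coefficients are continuous in $s$, so $e_j$ is continuous by the min-max principle. If $e_j(s)\leq0$, then $\Q_{s,1}$ is nonpositive on a subspace of dimension $j$. By \eqref{eq:monotone} $\Q_{s',1}$ is negative definite on this subspace for $s'>s$, so $e_j(s')<0$. Hence $e_1<0$ on $[2,\infty)$. For $j\geq2$ we have $e_j(j)>0>e_j(j+1)$. So $e_j$ has exactly one zero $s_j$, with $j<s_j<j+1$, and $e_j$ is positive before and negative after this zero.

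Put $s_1=1$ and $q_j=1+2/s_j$. We have shown that $N_-=j$ for $s_j<s\leq s_{j+1}$, that $N_0=1$ for $s=s_j$, and that $N_0=0$ for all other $s$. With Lemma \ref{lem:noeigenvalue} this proves (i) and the count in (ii). The frequencies are distinct by Lemma \ref{lem:count}, and for $s>1$ the parity is given by Proposition \ref{prop:row}.

For the parity when $s<1$, let $(u,v)$ span the kernel for $z=s^2\om_1$. The form $\q_z$ is nonnegative and $\q_z[|u|,|v|]\leq\q_z[u,v]=0$. So $(|u|,|v|)$ is in the kernel as well, and
\begin{equation}\label{eq:perron}
\text{the kernel for $\om_1$ is spanned by a pair with } u\geq0,\ v\geq0.
\end{equation}
This holds for all $s\neq1$. A nonnegative pair that is unique up to a factor is even.

Finally, Theorem \ref{thm:location} is Proposition \ref{prop:threshold} for $s=s_j$.
\end{proof}

\subsection{Dependence on the power}
\begin{proof}[Proof of Theorem \ref{thm:count}(iii)]
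For $\om<1$ and $s\neq1$ the form $\Q_{s,\om}$ belongs to a matrix Schr\"odinger operator on $L^2(\R)^2$ with essential spectrum $[1-\om,\infty)$. Its potential is bounded and depends analytically on $(s,\om)$. At $\om=\om_j$ zero is a simple isolated eigenvalue, and it is the $j$th one from below. This eigenvalue continues analytically, and its derivatives are obtained by evaluating the derivatives of the form on the normalized eigenfunction \cite[Ch.~VII]{Kato}. We have $\partial_\om\Q_{s,\om}=-2\int fh\,dx$, and this is negative because $z\langle f,h\rangle=\langle H_af,f\rangle>0$. By the implicit function theorem $\om_j$ is analytic in $s$, and $d\om_j/ds$ has the same sign as $\partial_s\Q_{s,\om}[u,v]$. We distinguish three cases.

For $s\geq2$ this sign is negative by \eqref{eq:monotone}.

For $1<s<2$ we have $j=1$. The expression in square brackets in $\Q_{s,\om}$ equals
\[
\Big(1-\frac1s\Big)^2(u^2+v^2)+\frac{2(s-1)}{s^2}uv.
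\]
Both coefficients are positive and have a positive derivative on $(1,2)$. By \eqref{eq:perron} the sign is negative again.

For $\frac12<s<1$ we apply the same argument to $\q_{s^2\om}$ in the variable $y$. The coefficients $s^2(1\mp\om)$ of $u^2$ and $v^2$ have positive derivatives, and $a=1-s$ decreases. By \eqref{eq:perron} the $s$-derivative of the form is positive, so $d\om_1/ds>0$.

Since $p$ is a decreasing function of $s$, the result follows.
\end{proof}

\subsection{The lower bound}\label{ssec:lower}
Let $1<p<q_j$ and $z=s^2\om_j$, so that $n=j-1$ and $s=j+\ka+\te$. We write
\[
\ell_j=s^2\la_{j+1}=s^2-(s-j)^2,\qquad U=2\ka+\te,\qquad Z=U+\nu=M+\te.
\]
The following identity relates the conjecture to the $n$th row of $\mathcal J$.

\begin{lem}\label{lem:identity}
With $E=\nu Z-(1-G)Z(Z-1)$ we have
\[
z^2-\ell_j\ell_{j+1}=\frac{1-\te}{Z}\big(\nu z-\te UE\big).
\]
\end{lem}
\begin{proof}
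From $z=s^2-\ka^2$ we find $\ell_j=z-\te U$ and $\ell_{j+1}=z+(1-\te)(U-1)$. Hence
\begin{equation}\label{eq:Delta}
z^2-\ell_j\ell_{j+1}=\te(1-\te)U(U-1)+\te Uz-(1-\te)(U-1)z.
\end{equation}
By \eqref{eq:factor} $a-\xi_n=\te Z$ and $a+\xi_n=(1-\te)(Z-1)$, so the definition of $G$ gives
\[
\frac EZ=1-U+\frac{z(Z-1)}{\te Z}-\frac z{1-\te}.
\]
Therefore
\[
\frac{1-\te}{Z}\big(\nu z-\te UE\big)=\te(1-\te)U(U-1)+\te Uz-(1-\te)z\,\frac{U(Z-1)-\nu}{Z}.
\]
Since $U+\nu=Z$, the last fraction equals $U-1$, and we recover \eqref{eq:Delta}.
\end{proof}

\begin{lem}\label{lem:E}
We have $E<\nu(\nu+2)$.
\end{lem}
\begin{proof}
We write
\begin{equation}\label{eq:split}
E=E_0+(G-c_n)Z(Z-1),\qquad E_0=\nu Z-(1-c_n)Z(Z-1).
\end{equation}
From $M<Z<M+\frac12$ we have $M(M-1)<Z(Z-1)<M^2$. For $n=0$, \eqref{eq:row} and \eqref{eq:c} give
\begin{equation}\label{eq:E0}
E\leq E_0=\frac{(M+\te)(3-\te)}{M+2}<3.
\end{equation}
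For $n\geq1$ we have $0<B<\nu M$ in \eqref{eq:c}, so
\[
(1-c_n)Z(Z-1)>B\,\frac{M-1}{M}>B-\nu.
\]
It follows that
\[
E_0<\nu M+\tfrac12\nu-B+\nu=\tfrac12(\nu^2+3\nu+3)=2n^2+5n+\tfrac72.
\]
By \eqref{eq:row} and \eqref{eq:beta} the second term in \eqref{eq:split} is at most $\frac53n(n-1)$. The sum of the two bounds is less than $4n^2+8n+3=\nu(\nu+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
From \eqref{eq:z} and $\te<\frac12$ we obtain
\[
z>(j+\te)U>(2j+1)\te U=(\nu+2)\te U.
\]
So $\nu z>\te UE$ by Lemma \ref{lem:E}, and $z^2>\ell_j\ell_{j+1}$ by Lemma \ref{lem:identity}. Dividing by $s^4$ gives the first inequality.

Now let $p\geq p_{j+2}$, i.e., $j<s\leq j+1$. We have to show that $z^2>s^2\ell_j$. For $j=1$ we have $a\leq1$, so $H_{a-1}\geq-\partial_y^2+s^2$, while $H_a\geq\ell_1$ by \eqref{eq:positive}. Then \eqref{eq:fh} gives
\[
z^2\langle f,h\rangle^2=\langle H_af,f\rangle\langle H_{a-1}h,h\rangle>\ell_1s^2\|f\|^2\|h\|^2\geq\ell_1s^2\langle f,h\rangle^2.
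\]
For $j\geq2$ we have $a>1$ and $\ka<1$. So $z>s^2-1>3a$, and $\xi_n<a/6$ by \eqref{eq:G}. On the other hand,
\begin{equation}\label{eq:theta}
\xi_n=a(1-2\te)-\te(1-\te).
\end{equation}
If $\te\leq0.3$, this is at least $0.4a-0.21>a/6$, a contradiction. So $\te>0.3$, and since $s-j\leq1$ we get $\ka=s-j-\te<0.7(s-j)$. Then $2\ka^2<(s-j)^2$, and
\[
z^2=(s^2-\ka^2)^2\geq s^2(s^2-2\ka^2)>s^2\ell_j.\qedhere
\]
\end{proof}

\subsection{The remainder}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We keep the notation from Section \ref{ssec:lower}. By \eqref{eq:G} the second term in \eqref{eq:split} is $\mathcal O(j)$. For $n\geq1$ we have $M\geq3$, so $Z(Z-1)/(M^2-4)=1+\mathcal O(M^{-1})$. With \eqref{eq:c} and $0<B<\nu M$ this gives $E_0=\nu M-B+\mathcal O(j)$. For $n=0$ we use the formula for $E_0$ in \eqref{eq:E0}. In both cases
\[
E=2j^2+\mathcal O(j).
\]
By \eqref{eq:z} and \eqref{eq:G} we have $\xi_n<a/(2j)$, so \eqref{eq:theta} gives $0<1-2\te<\frac1{2j}+\frac1{4a}$. As $a>j-1$, we conclude that $\te=\frac12+\mathcal O(j^{-1})$, which is trivially true for $j=1$ as well.

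Using $z=(j+\te)(j+U)$, $Z=2j-1+U$ and $j+U\leq Z$, we now find
\[
\nu z-\te UE=\big(2j^2+\mathcal O(j)\big)(j+U)-\big(j^2+\mathcal O(j)\big)U=Z\big(j^2+\mathcal O(j)\big).
\]
By Lemma \ref{lem:identity} $z^2-\ell_j\ell_{j+1}=\frac12j^2+\mathcal O(j)$. Multiplying by $s^{-4}=\frac1{16}(p-1)^4$ proves the theorem.
\end{proof}

\end{document}
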